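# A tunable quantum dimer model and a gapped spin liquid from large-spin atoms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Atoms of large spin $f$ with singlet superexchange have been proposed as a realization of the quantum dimer model. The existing derivation is formal, and as $f\to\infty$ it reaches only the point $V/t=0$ of the Rokhsar–Kivelson phase diagram. We prove the mapping, with a relative error $O(f^{-1/2})$ that is uniform in the system size. We also show that a weak additional exchange tunes $V/t$ to any real value on the square, triangular and cubic lattices. The main tool is a finite-depth unitary that converts nonorthogonal singlets into orthogonal dimers. Combining it with recent theorems of Xu on the triangular-lattice dimer model, we prove that for all sufficiently large $f$ an explicit two-body, nearest-neighbor, SU(2)-invariant Hamiltonian is a gapped $\mathbb Z_2$ spin liquid in the thermodynamic limit.

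## I. Introduction

Quantum dimer models are the simplest quantitative setting for resonating valence bonds. In the model of Rokhsar and Kivelson (RK) [1], two parallel dimers flip with amplitude $t$ and cost an energy $V$. Most values of $V/t$ give crystals. On the triangular lattice, Moessner and Sondhi predicted a $\mathbb Z_2$ liquid for $V$ slightly below $t$ [2], and Xu has recently given a proof [3]. It is harder to obtain this liquid from spins, because singlet coverings are not orthogonal and a sizable repulsion $V$ is needed.

Sundar, Rutkowski, Mueller and Lawler [4] proposed using atoms of large spin $f$, whose singlets become orthogonal as in the large-$N$ theory of Read and Sachdev [5]. Their result has two limitations. First, the expansion is not controlled in large systems: they note that the terms of the orthogonalization series grow with the volume. Second, it gives $t\sim1/f$ and $V\sim1/f^2$, and their tuning channel shifts $V$ only at order $1/f^3$. The liquid is therefore out of reach at large $f$.

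In this article we remove both limitations. We give an exact local transformation of the spin Hamiltonian into the RK model plus a bounded remainder. A second exchange term, of strength $f^{-1/2}$ and alternating sign, produces a repulsion as large as $t$. The ground-state energy and the dimer dynamics then converge to those of the RK model, uniformly in the volume. On the triangular lattice the spin liquid exists at fixed, finite $f$. Only this last result depends on Ref. [3].

Earlier SU(2)-invariant constructions of RK physics use multispin interactions [6–8], in Ref. [7] together with a decorated lattice. The closest two-body construction is that of Hirose, Oguchi and Fukumoto [9]. They reach the RK point in second-order perturbation theory, on a diamond-decorated lattice with further-neighbor couplings. Monte Carlo studies indicate spin liquids in singlet-projector models on the triangular and kagome lattices [10,11], and dimerization has been proved for chains [12]. Recent experiments prepare RK-like states out of equilibrium [13]. We know of no earlier published proof of a volume-uniform dimer mapping, or of a gapped spin liquid, for a nearest-neighbor SU(2)-invariant model on these undecorated lattices.

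Section II defines the model, and Sec. III constructs the orthogonal dimers. Section IV states the mapping and its consequences for the phases. Section V treats measurable correlations. The proofs are in the appendices.

## II. Microscopic model

### A. Setup

We place one spin $f$ on each site of a periodic square, triangular or cubic lattice of even side $L\ge6$ and dimension $D$. Triangular bonds point along $(1,0)$, $(0,1)$ and $(1,-1)$. A plaquette is a square or a rhombus. We write
$$N=2f+1,\qquad \gamma=N^{-1/2}.$$
In units of the singlet superexchange,
$$H=\sum_e\left(-P_e+\zeta_eW_e\right).\tag{1}$$
Here $P_e=|s_e\rangle\langle s_e|$ projects onto the singlet on bond $e$, and $\zeta_e=\pm1$. The operator $W=\sum_Fw_FP^F$ is a Hermitian SU(2)-invariant interaction, where $P^F$ projects onto pair spin $F$. The case $W=0$ is the model of Ref. [4].

We fix a constant $c_W$ and assume
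$$\operatorname{tr}W=0,\qquad \|W\|\le c_W\gamma .\tag{2}$$
The first condition only sets the zero of energy. On the triangular lattice we also assume $|\operatorname{tr}XW|\le c_WN^{1/2}$, where $X$ exchanges the two spins. Unless stated otherwise, constants $C,c$ and the symbol $O(\cdot)$ are independent of $N$ and $L$.

### B. Spatially modulated interactions

Let the on-site interaction $U_{F,i}$ in channel $F$ depend on the site, as it does under a modulated optical Feshbach resonance [14]. The superexchange on bond $ij$ is then proportional to $U_{F,i}^{-1}+U_{F,j}^{-1}$. This motivates signs of the form
$$\zeta_{ij}=\tfrac12(u_i+u_j).\tag{3}$$
The *uniform* pattern is $u_i=1$. The *alternating* pattern is
$$u=\begin{cases}(-1)^x+(-1)^y&\text{square},\\ (-1)^x+(-1)^y+(-1)^{x+y}&\text{triangular},\\ (-1)^{x+y}+(-1)^{y+z}+(-1)^{z+x}&\text{cubic}.\end{cases}$$
Set $\sigma=+1$ for the uniform pattern and $\sigma=-1$ for the alternating one. The product of the signs on opposite sides of any plaquette is $\sigma$, and so is the product around any triangle. On the triangular lattice the alternating pattern is $-1$ on a kagome sublattice of bonds and $+1$ on the others.

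## III. From singlet coverings to orthogonal dimers

Let $|a\rangle$ be the product of singlets on a covering $a$, with all bonds of a given direction oriented alike. For distinct bonds that share a site,
$$\|P_eP_g\|=1/N.\tag{4}$$
If $e\notin a$, then $P_e|a\rangle=\pm|e{:}a\rangle/N$. The pairing $e{:}a$ joins the ends of $e$ and joins their former partners.

Rather than invert the overlap matrix, we add fictitious *pointer* states $|e\rangle_i$ to each site, one for each bond $e$ at $i$. We extend $P_e$ and $W_e$ by zero when either end of $e$ is in a pointer state. For $e=ij$ define
$$|d_e\rangle=|e\rangle_i|e\rangle_j,\qquad n_e=|d_e\rangle\langle d_e|,\qquad m_i=1-\sum_{e\ni i}n_e,\qquad M=\sum_im_i .$$
The $n_e$ and $m_i$ are commuting projectors, and $M$ counts monomers. The space $M=0$ has an orthonormal basis $|\tilde a\rangle$ of dimer coverings.

The extended $H$ never changes a pointer, and its block without pointers is the physical model. *This block contains a ground state.* Indeed, in any other block we can replace the pointers by maximally mixed spins. The new $W$ terms have zero expectation, because the partial traces of $W$ vanish by Schur's lemma, and the new $-P_e$ terms are nonpositive.

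We use two kinds of gates. The first exchanges a singlet with a pointer dimer:
$$U_e=1-\big(|s_e\rangle-|d_e\rangle\big)\big(\langle s_e|-\langle d_e|\big).$$
The second is a Schrieffer–Wolff rotation [15]. For each unoriented path $\pi=(g,e,g')$ of three bonds through four distinct sites, it is $\exp S_\pi$ with
$$S_\pi=\tfrac12\zeta_e\left(W_eP_gP_{g'}-P_gP_{g'}W_e\right).$$
The circuit $\mathcal U$ applies all the rotations and then all the $U_e$, in a bounded number of layers of disjoint gates.

For distinct bonds sharing a site, $(U_g-1)n_e=0$, and Eq. (4) gives $\|(U_g-1)P_e\|\le\sqrt2/N$. Also $U_eP_eU_e=n_e$ and $S_\pi=O(\gamma)$. Therefore
$$\mathcal UP_e\,\mathcal U^\dagger=n_e+O(\gamma).\tag{5}$$

We say that an operator *acts on* a set $\Gamma$ if it is supported on $\Gamma$ and its neighbors and commutes with every $m_j$, $j\notin\Gamma$. We write $p_\Gamma=\prod_{i\in\Gamma}(1-m_i)$ and $q_\Gamma=1-p_\Gamma$.

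## IV. Large $f$ limit

### A. Mapping onto the Rokhsar–Kivelson model

With $a,b$ the two dimer fillings of a plaquette, let
$$H_{\rm RK}=\sum_\square\Big[-t\big(|\tilde a\rangle\langle\tilde b|+|\tilde b\rangle\langle\tilde a|\big)+V\big(|\tilde a\rangle\langle\tilde a|+|\tilde b\rangle\langle\tilde b|\big)\Big].$$
This operator commutes with every $m_i$.

**Theorem 1.** *There is a number $E_0$ such that*
$$\mathcal UH\mathcal U^\dagger=E_0+\tfrac12M+\tfrac1NH_{\rm RK}+\sum_eR_e .\tag{6}$$
*Each Hermitian $R_e$ acts on a set $\Gamma$ within a fixed distance of $e$, and*
$$\|R_e\|\le C\gamma,\qquad\|R_ep_\Gamma\|\le C\gamma^2,\qquad\|p_\Gamma R_ep_\Gamma\|\le C\gamma^3.\tag{7}$$
*The couplings are*
$$V=-\sigma\,\frac{\operatorname{tr}W^2}{N},\qquad t=2+\frac N2\langle\varphi|X_{13}|\varphi\rangle,\qquad|\varphi\rangle=\big[(1+\sigma)W_{23}+\theta W_{13}\big]|s_{12}s_{34}\rangle .\tag{8}$$
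*Here $1,2,3,4$ run around a plaquette. On the triangular lattice $\theta=1$ and $13$ is the short diagonal. On the other lattices $\theta=0$.*

The proof is in Appendix A. The sign of $V$ comes from interference. Each bond joining two dimers can virtually break both of them, which lowers the energy. Opposite sides of a flippable plaquette lead to the same intermediate state. Their amplitudes add for $\sigma=+1$ and cancel for $\sigma=-1$.

### B. Tuning the parameters

Equation (8) shows that a uniform $W$ always gives $V\le0$. An alternating $W$ gives $V\ge0$ and $t=2+\theta\operatorname{tr}(XW^2)/2N$. We give two examples, each with a parameter $v\ge0$.

The first is a Heisenberg exchange,
$$W=\sqrt{\frac{3v}{N}}\;\frac{\mathbf f_i\cdot\mathbf f_j}{f(f+1)} .$$
It has $\operatorname{tr}W^2=vN$ and $\operatorname{tr}XW=\sqrt{3vN}$. A product of single-site operators has matrix element at most $1/N$ times its norm between the two singlet fillings of a plaquette. Hence $t=2+O(1/N)$.

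The second uses superexchange alone. Keep $U_0$ uniform, and set $U_0/U_{F,i}=\sqrt{2v/N}\,(-1)^{F/2}u_i$ for even $F>0$. Up to a constant,
$$W=-\sqrt{2v/N}\sum_{F=2,4,\dots}(-1)^{F/2}P^F .$$
The trace conditions follow from $\sum_{F\,\rm even}(-1)^{F/2}(2F+1)=O(N)$ and $XP^F=(-1)^{2f-F}P^F$.

| Interaction | Pattern | Lattice | $t$ | $V$ |
|---|---|---|---|---|
| $W=0$, as in Ref. [4] | none | all three | $2$ | $0$ |
| Heisenberg | uniform | all three | $2$ | $-v$ |
| Heisenberg | alternating | all three | $2$ | $v$ |
| Superexchange | alternating | square, cubic | $2$ | $v$ |
| Superexchange | alternating | triangular | $2+(-1)^{2f}v/2$ | $v$ |

*Table I. Couplings in Eq. (6), up to $O(1/N)$ corrections that can be absorbed in $R_e$.*

The Heisenberg example covers every real $V/t$. Both examples reach the RK point $V=t$.

### C. Phases

Let $E$ be the ground-state energy of Eq. (1), and let $e_\infty$ be the infinite-volume ground-state energy per site of the close-packed RK model.

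**Theorem 2.** *On all three lattices,*
$$\left|\frac{N(E-E_0)}{L^D}-e_\infty\right|\le C\left(N^{-1/D}+L^{-1}\right).$$

For the energy density, the large-spin and thermodynamic limits therefore commute. The proof is in Appendix B.

An energy estimate cannot identify a phase, since the remainder in Eq. (6) is extensive. On the triangular lattice we can control its effect on the spectrum as well. We write $O(L^{-\infty})$ for a quantity that decays faster than every power of $L$ at fixed $N$.

**Theorem 3.** *Take the triangular lattice with the alternating pattern. There is $\lambda_0>0$ such that, for each $\lambda\in(0,\lambda_0)$, there are $N_0$ and $c>0$ with the following property. If $N\ge N_0$, $t\ge1$ and $V=(1-\lambda)t+O(\gamma)$, then for all sufficiently large even $L$:*

1. *The four lowest levels of $H$ are split by $O(L^{-\infty})$, and the gap above them is at least $c/N$.*
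2. *These four states are total singlets. Every local operator acts on their span as a constant, up to $O(L^{-\infty})$.*
3. *Up to $O(L^{-\infty})$, their span is the image of the four equal-amplitude RK states under a finite-depth circuit and a quasi-local unitary flow.*

Statement 3 places the spins in the phase of the RK liquid, which has toric-code order [3]. An explicit example is
$$H=-\sum_{\langle ij\rangle}P_{ij}+\sqrt{\frac{6(1-\lambda)}{2f+1}}\sum_{\langle ij\rangle}\zeta_{ij}\,\frac{\mathbf f_i\cdot\mathbf f_j}{f(f+1)} .\tag{9}$$
The theorem holds for both integer and half-integer $f$. Appendix C contains the proof and lists the results of Ref. [3] that it uses.

## V. Detection

The photoassociation probe of Ref. [4] measures products of singlet projectors. By Eq. (5), these equal the corresponding dimer correlations up to $O(\gamma)$. The agreement persists on the time scale of the dimer flips.

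**Theorem 4.** *Fix a finite set of disjoint bonds. Let $\hat O_x=\prod P_e$ and $O_x=\prod n_e$ be the products over its translate by $x$. For every covering $a$ and every $\tau\ge0$,*
$$\frac1{L^D}\sum_x\Big|\langle a|e^{iN\tau H}\hat O_xe^{-iN\tau H}|a\rangle-\langle\tilde a|e^{i\tau H_{\rm RK}}O_xe^{-i\tau H_{\rm RK}}|\tilde a\rangle\Big|\le C\gamma(1+\tau)^{D+1}.$$

A quench from a product of singlets thus simulates RK dynamics at any $V/t$. The proof is in Appendix B.

## VI. Summary

We have turned the large-spin dimer mapping into an identity with a local, uniformly bounded remainder, and extended it from $V/t=0$ to the whole RK line. With Xu's theorems, this yields a gapped $\mathbb Z_2$ spin liquid for nearest-neighbor, rotation-invariant, two-body interactions on the triangular lattice.

The results are asymptotic in $f$. We have not estimated $N_0$, and we make no claim for the spins of existing atoms. We start from the spin Hamiltonian rather than the Hubbard model. The superexchange example needs couplings $U_F$ of both signs, in a profile that the single laser of Ref. [4] does not provide.

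## Appendix A: Derivation of the dimer Hamiltonian

### 1. Four spins

For a path $\pi=(g,e,g')$ set $\varphi_\pi=\zeta_eW_e|s_gs_{g'}\rangle$, and let $\bar e$ be the pair of outer sites. We use three elementary facts.

(i) In $|s_gs_{g'}\rangle$, an operator on $e$ has expectation equal to its trace divided by $N^2$.

(ii) $W_e|s_gs_{g'}\rangle=W_{\bar e}|s_gs_{g'}\rangle$. This holds for $\mathbf f\cdot\mathbf f$, since the spins in a singlet are opposite. It extends to polynomials in $\mathbf f\cdot\mathbf f$, because the operators on $e$ and $\bar e$ commute.

(iii) The two singlet fillings of a plaquette have overlap $+1/N$, and $X$ across either diagonal maps one to the other. Indeed, the singlet wave function is $Q/\sqrt N$, with $Q$ real orthogonal and $Q^T=\pm Q$. With our orientations the overlap is $\operatorname{tr}(QQQ^TQ^T)/N^2$, and the exchange reverses either two singlets or none.

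For $g,g'\in a$, let $\varphi_{\pi,a}$ be $\varphi_\pi$ tensored with the remaining singlets of $a$. We claim that for every bond $h$,
$$P_h\varphi_{\pi,a}=\begin{cases}\varphi_{\pi,a}&h\in a\setminus\{g,g'\},\\O(\gamma^3)&\text{otherwise.}\end{cases}\tag{A1}$$
If $h$ touches a remaining singlet without being equal to it, this follows from Eq. (4).

Otherwise $h$ lies within the four sites. Since $\varphi_\pi$ is a total singlet, $\|P_h\varphi_\pi\|$ is its overlap with the pairing that contains $h$. For $\{g,g'\}$ this is $|\operatorname{tr}W|/N^2=0$. For $\{e,\bar e\}$ it is $|w_0|/N$. The third pairing is $\pm X_e|s_gs_{g'}\rangle$ and gives $|\operatorname{tr}XW|/N^2$. It contains a bond only on the triangular lattice, where this quantity is $O(\gamma^3)$ by assumption.

### 2. Finite clusters

For a set $\mathcal C$ of bonds, let $H_{\mathcal C}$ and $\mathcal U_{\mathcal C}$ keep only the terms and gates whose bonds lie in $\mathcal C$. With all sums restricted to $\mathcal C$, define
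$$G_{\mathcal C}=-\sum_e(1-w_0\zeta_e)n_e-\frac2N\sum_\square\big(|\tilde a\rangle\langle\tilde b|+\text{h.c.}\big)-\frac12\sum_{\pi,\pi'}\langle\varphi_{\pi'}|\varphi_\pi\rangle\,|d_hd_{h'}\rangle\langle d_gd_{g'}|.$$
In the last sum, $\pi=(g,e,g')$ and $\pi'=(h,e',h')$ cover the same four sites.

**Lemma 1.** *The operator $\Delta_{\mathcal C}=\mathcal U_{\mathcal C}H_{\mathcal C}\mathcal U_{\mathcal C}^\dagger-G_{\mathcal C}$ obeys the bounds (7), with $\Gamma$ the sites of $\mathcal C$ and a constant depending only on $|\mathcal C|$ and $c_W$.*

*Proof.* The first bound follows from Eq. (5).

For the others, consider states with a pointer on every site of $\Gamma$. Their number is bounded independently of $N$, so it suffices to estimate columns and matrix elements. In such a state, let $a\subset\mathcal C$ be the set of bonds with $n_e=1$. Sites not covered by $a$ are inert under all terms and gates. We may therefore discard them and consider coverings $a,b$ of the same sites.

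Put $E_a=-\sum_{e\in a}(1-w_0\zeta_e)$ and $\Phi_a=\sum_\pi\varphi_{\pi,a}=O(\gamma)$. Then
$$(H_{\mathcal C}-E_a)|a\rangle=\Phi_a-\sum_{e\notin a}P_e|a\rangle,\qquad(H_{\mathcal C}-E_a)\Phi_a=2\Phi_a+O(\gamma^2).\tag{A2}$$
The first identity is exact, and the second follows from Eq. (A1).

Now let $\psi_a=\mathcal U_{\mathcal C}^\dagger|\tilde a\rangle$. Each $U_e$ with $e\in a$ turns a pointer dimer into a singlet, and every other $U_e$ changes the state by $O(\gamma^2)$. By Eqs. (4) and (A1), $S_\pi|a\rangle$ is $\frac12\varphi_{\pi,a}+O(\gamma^3)$ if $g,g'\in a$, and is $O(\gamma^3)$ otherwise. Hence
$$\psi_a=|a\rangle-\tfrac12\Phi_a+O(\gamma^2).$$
Equation (A2) then gives $(H_{\mathcal C}-E_a)\psi_a=O(\gamma^2)$, which is the second bound.

Since $\psi_b=|b\rangle+O(\gamma)$, we may replace $\psi_b$ by $|b\rangle$ in $\langle\psi_b|H_{\mathcal C}-E_a|\psi_a\rangle$ with error $O(\gamma^3)$. Apply Eq. (A2) to $\langle b|$. We have $E_b-E_a=O(\gamma)$ and $\langle b|a\rangle=O(\gamma^2)$ for $b\ne a$. Equation (A1) gives $\langle\Phi_b|a\rangle=O(\gamma^3)$. Thus
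$$\langle\psi_b|H_{\mathcal C}-E_a|\psi_a\rangle=-\sum_{e\notin b}\langle b|P_e|a\rangle-\tfrac12\langle\Phi_b|\Phi_a\rangle+O(\gamma^3).$$
A term of the first sum is $O(\gamma^4)$ unless $e{:}b=a$. That requires a plaquette flip, in which case two bonds contribute $1/N$ each. In $\langle\Phi_b|\Phi_a\rangle$, Eq. (A1) makes a term $O(\gamma^4)$ unless its two factors have the same remaining singlets. The surviving terms are those of $G_{\mathcal C}$. ∎

### 3. The whole lattice

Order the bonds, and let $\mathcal C_k$ contain the first $k$. Because the circuit has bounded depth, each term of $\Delta_{\mathcal C}$ depends only on the bonds of $\mathcal C$ within some fixed distance $r_0$ of it. Hence
$$\Delta_{\mathcal C_k}-\Delta_{\mathcal C_{k-1}}=\Delta_{\mathcal C'}-\Delta_{\mathcal C'\setminus\{e_k\}},$$
where $\mathcal C'$ is the part of $\mathcal C_k$ within $2r_0$ of $e_k$. By Lemma 1 each difference obeys Eq. (7). Summing over $k$ gives $\mathcal UH\mathcal U^\dagger=G+\sum_eR_e$, where $G$ is taken on the whole lattice.

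To simplify $G$, note that
$$\sum_en_e=\tfrac12(L^D-M),\qquad\sum_e\zeta_en_e=\tfrac12\sum_iu_i(1-m_i).\tag{A3}$$
A local $O(\gamma)$ term containing a factor $m_i$ can be absorbed in $R_e$. The first sum in $G$ therefore gives $M/2$ and a constant.

The diagonal part of the last sum has three kinds of terms. Let $\omega=\operatorname{tr}W^2/N^2$.

- For $e=e'=ij$, the terms add up to $-\frac\omega2[(1-m_i)(1-m_j)-n_e]$.
- For $e,e'$ forming a triangle with a dimer $g$ and an apex $k$, we have $\zeta_e\zeta_{e'}=\sigma\zeta_g$. The terms add up to a fixed $O(\gamma^2)$ multiple of $\zeta_gn_g(1-m_k)$, and each $g$ has two apexes.
- For $e,e'$ on opposite sides of a plaquette, facts (i) and (ii) give $-\sigma\omega$ for each flippable filling.

By Eq. (A3), the first two kinds sum to a constant plus monomer terms. The third gives $V$.

For the off-diagonal part, add the $\varphi_\pi$ belonging to one filling of a plaquette. By fact (ii) the result is the vector $\varphi$ of Eq. (8), up to a sign. By fact (iii) the other filling gives $X_{13}\varphi$, with the same sign. This yields $t$ and proves Theorem 1. We also obtain
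$$E_0=-\tfrac12L^D+\tfrac12w_0\sum_iu_i+O(\gamma^2L^D).\tag{A4}$$

## Appendix B: Energy and dynamics

Equation (7) implies, in any state,
$$|\langle R_e\rangle|\le C\big(\gamma^3+\gamma^2\langle q_\Gamma\rangle^{1/2}+\gamma\langle q_\Gamma\rangle\big)\le C\gamma\big(\gamma^2+\langle q_\Gamma\rangle\big).\tag{B1}$$
Since $q_\Gamma\le\sum_{i\in\Gamma}m_i$, we have $\pm\sum_eR_e\le C\gamma(M+\gamma^2L^D)$. We may assume that $N$ is large, since otherwise Theorems 2 and 4 hold by enlarging $C$.

### 1. Proof of Theorem 2

Let $\epsilon_\ell$ be the lowest energy per site of the plaquette terms inside a monomer-free box of side $\ell$. Dimers may cross the boundary, and a minimizer can be chosen with definite crossing dimers. We complete it to a close-packed state as follows.

On the square and cubic lattices, reflect the box in its faces. Each crossing dimer then meets its own mirror image.

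On the triangular lattice, take $\ell$ even and delete the crossing dimers. Consider the ring of sites surrounding the box. Each uncovered boundary site forms a triangle with a bond of this ring, and these bonds can be chosen distinct. Inserting the uncovered sites into the ring gives a cycle. Its length is even because $(\ell+2)^2$ is even, so it has a dimer covering.

In both cases we obtain a periodic state, which also fits on a torus of side $2\ell$ or $\ell+2$. Its energy density is $\epsilon_\ell+O(1/\ell)$. Averaging over translations and restricting to other boxes gives $\epsilon_{\ell'}\le\epsilon_\ell+C/\ell+C/\ell'$. Thus $\epsilon_\ell=e_\infty+O(1/\ell)$. A torus of side $L$ then carries a close-packed state of energy density $e_\infty+O(1/L)$. Using this trial state in Eq. (6) gives the upper bound, because the extended and physical ground-state energies agree.

For the lower bound, the Hamiltonian of a box $B$ is at least $\ell^D\epsilon_\ell-C\ell^D\sum_{i\in B}m_i$. Averaging over positions gives
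$$H_{\rm RK}\ge L^D(e_\infty-C/\ell)-C\ell^DM .$$
Choose $\ell$ of order $\min(L/2,cN^{1/D})$, with $c$ small. The last term is then dominated by the monomer energy in Eq. (6). ∎

### 2. Proof of Theorem 4

By Eqs. (A3) and (A4), $\langle a|H|a\rangle=E_0+O(\gamma^2L^D)$. Energy conservation and Eq. (B1) then give $\langle M\rangle\le C\gamma^2L^D$ at all times in the transformed state.

Let $O_x(\tau)$ denote RK evolution. Differentiate the expectation of $O_x(\tau-\tau')$ in the true transformed state at time $N\tau'$. Since $O_x(\tau)$ commutes with all $m_i$, the derivative is $iN\sum_e\langle[R_e,O_x(\tau-\tau')]\rangle$.

Split $R_e$ into its four blocks with respect to $p_\Gamma$. Commutation with $O_x(\tau-\tau')$ preserves these blocks. The Lieb–Robinson bound [16] therefore bounds each term by the right side of Eq. (B1) times $C\min(1,e^{C\tau-|x-e|})$. Summing over $e$, averaging over $x$ and integrating gives $C\gamma\tau(1+\tau)^D$.

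It remains to compare the initial states. By Eq. (5), each dimer of $a$ is present in $\mathcal U|a\rangle$ with probability $1-O(\gamma^2)$. On a ball of radius $r$ this state is therefore within $C\gamma r^{D/2}$ of $|\tilde a\rangle$ in trace norm. Expanding $O_x(\tau)$ in Lieb–Robinson shells gives an error $C\gamma(1+\tau)^{D/2+1}$. Finally, Eq. (5) replaces $O_x$ by $\hat O_x$. ∎

## Appendix C: Stability of the liquid

The symbols $\approx$ and $\gtrsim$ now denote relations that hold up to operators of norm $O(L^{-\infty})$.

### 1. Results on the dimer model

For a cycle $c$ with alternating fillings $a,b$, put $h_c=(|\tilde a\rangle-|\tilde b\rangle)(\langle\tilde a|-\langle\tilde b|)$. Let $H_4$ be the sum of $h_c$ over rhombi, and let $A=\sum_xA_x$ count flippable rhombi. After absorbing an $O(\gamma)$ shift of $V$ in $R_e$, we have $H_{\rm RK}=t(H_4-\lambda A)$.

The Kenyon–Rémila *moves* [17] are the flips of rhombi, six-bond triangles and eight-bond butterflies. Define
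$$H_{\rm ref}=M+\sum_{c\ {\rm move}}h_c ,$$
and let $\Pi$ project onto its kernel. For a rhombic box $B$, let $H_{{\rm ref},B}$ contain the terms inside $B$, and let $\Pi_B$ project onto its kernel. We write $B(x,r)$ for the box of side $2r$ around $x$.

We use the following results of Xu [3], for large even $L$.

**(X1)** (Theorem A and Sec. 1.1.) The frozen coverings are the period-four staggered ones, at most twelve in number. On their complement among coverings, $H_4$ has a uniform gap and a four-dimensional kernel, whose projector is exponentially close to $\Pi$. The liquid has a positive density $\bar A$ of flippable rhombi. For small $\lambda>0$, the four lowest states of $H_4-\lambda A$ lie in this complement, and the gap above them is at least $c\min(1,\lambda L^2)$.

**(X2)** (Theorem B(a), Secs. 3 and 9.2.) The reference model has four ground states and a uniform gap $g_0$. On large boxes with any admissible boundary condition, the moves connect all fillings and the gap is uniform. Thus $1-\Pi_B\le CH_{{\rm ref},B}$. The model also has exponential local topological order. We need only the following weak form. If $O$ is supported in $B(x,r)$ and $B=B(x,r^3)$, with $r^3\le L/4$, then for some number $c(O)$,
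$$\|\Pi_BO\Pi_B-c(O)\Pi_B\|\le C\|O\|e^{-r}.$$

**(X3)** (Secs. 1.2 and 11.2.) For every $\rho$ there is $\rho'$ with the following property. Any move can be composed from rhombus flips within distance $\rho'$ of it, unless its initial or final configuration is staggered out to distance $\rho$. Staggered coverings admit butterfly moves.

Monomers outside a box cause no difficulty here. By the ring construction of Appendix B, any monomer-free configuration of the box extends to a covering of the plane.

### 2. Two stability lemmas

This subsection adapts the method of Ref. [18], keeping track of the dependence on the interaction strength.

For an operator $Y_x$ centered at $x$, let $\|Y_x\|_k$ be the least $\eta$ such that $\|Y_x\|\le\eta$ and, for every $r\ge1$, $Y_x$ is within $\eta r^{-k}$ of an operator on $B(x,r)$. All operators below have every such norm bounded uniformly in $L$.

Let $K(s)=K+sY$, with $Y=\sum_xY_x$, have a gap at least $g$ above its four lowest levels. Choose an even Schwartz function $w$ with integral one and Fourier transform supported in $(-g,g)$. Set
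$$\mathcal F_s(Y_x)=\int w(\tau)\,e^{i\tau K(s)}Y_xe^{-i\tau K(s)}\,d\tau .$$
This operator commutes with the low-energy projector. The spectral flow $T(s)$ [19] transports that projector. Its generator is the same integral with $w$ replaced by the odd function equal to $\int_\tau^\infty w$ for $\tau>0$. Integration by parts gives
$$T(s)^\dagger K(s)T(s)=K+\sum_x\int_0^sT(s')^\dagger\mathcal F_{s'}(Y_x)T(s')\,ds' .\tag{C1}$$

We use two standard consequences of Lieb–Robinson bounds [16], both independent of the on-site dimension.

- Suppose $K(s)$ has finite range and terms of norm at most $\Lambda\ge1$, and $Y_x$ has finite range and norm $\eta$. Then $\mathcal F_s(Y_x)$ and the terms of the generator have $k$-norm at most $C_k\eta\Lambda^k$.
- For each $k$ there is $k'$ such that a unit-time flow whose generator has $k'$-norm $\xi$ satisfies $\|T^\dagger Y_xT-Y_x\|_k\le C\xi\|Y_x\|_{k'}$. Here $C$ depends only on $k$ and an upper bound for $\xi$.

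**Lemma 2.** *Let $Y_x$ be Hermitian, with $[Y_x,\Pi]\approx0$ and $\|Y_x\|_8\le\eta$. Put $c_x=\frac14\operatorname{tr}\Pi Y_x$. Then $(Y_x-c_x)\Pi\approx0$ and*
$$C\eta H_{\rm ref}\gtrsim\pm\sum_x(Y_x-c_x).$$

*Proof.* Subtract $c_x$ from $Y_x$. Let $Y^{(r)}$ be its Hermitian approximation on $B(x,r)$, and let $Q_r=1-\Pi_{B(x,r^3)}$. Using (X2) at the largest allowed $r$ gives $\Pi Y_x\Pi\approx0$, and hence $Y_x\Pi\approx0$.

It follows that $\|Y^{(r)}\Pi\|\le C\eta r^{-8}$ for large $L$. Applying (X2) to $(Y^{(r)})^2$ gives the same bound for $\|Y^{(r)}(1-Q_r)\|$. So $Z_{x,r}=Q_rY^{(r)}Q_r$ is within $C\eta r^{-8}$ of $Y_x$. At the largest $r$, the higher norms give $Z_{x,r}\approx Y_x$.

Both $Z_{x,r}$ and $Z_{x,r-1}$ vanish on the kernel of $Q_r$, so
$$\pm(Z_{x,r}-Z_{x,r-1})\le C\eta r^{-8}Q_r\le C\eta r^{-8}H_{{\rm ref},B(x,r^3)} .$$
Summing over $x$ gives $C\eta r^{-2}H_{\rm ref}$, which is summable in $r$. The first term of the telescoping sum is bounded in the same way. ∎

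The terms with $r>R$ contribute at most $C\eta H_{\rm ref}/R$. We use this below.

Call $K$ *$\kappa$-dominant in the frame $T$* if, for some number $E$,
$$T^\dagger KT-E\gtrsim\kappa H_{\rm ref},\qquad(T^\dagger KT-E)\Pi\approx0 .$$
By the min-max principle, such a $K$ has four levels $\approx E$, with projector $\approx T\Pi T^\dagger$, and a gap $\gtrsim\kappa g_0$.

**Lemma 3.** *Let $K$ have finite range and terms of norm at most $\Lambda\ge1$. Suppose it is $\kappa$-dominant in a frame $T_0$ composed of boundedly many flows, whose generators have norms bounded independently of $N$. There is an exponent $b$, independent of the range, with the following property. If $Y$ has finite range and terms of norm $\eta\le c\Lambda^{-b}$, then $K+Y$ is $\kappa/2$-dominant in the frame $T(1)T_0$.*

*Proof.* Consider the largest interval $[0,s_*]\subset[0,1]$ on which the gap of $K+sY$ is at least $\kappa g_0/4$. Conjugate Eq. (C1) by $T_0$. Each term of the sum commutes with $\Pi$ up to $O(L^{-\infty})$. By the two locality estimates, its 8-norm is at most $C\eta\Lambda^b$ for a fixed $b$.

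For small $c$, Lemma 2 shows that $K+sY$ is $\kappa/2$-dominant on this interval. Its gap at $s_*$ thus exceeds $\kappa g_0/4$ for large $L$. Continuity forces $s_*=1$. ∎

### 3. Lifting the frozen states

We show that $K_0=M+H_4-\lambda A$ is $c\lambda$-dominant for small $\lambda$. The idea that frozen regions contribute with a favorable sign is due to Xu [3, Sec. 13]. We derive the form that we need.

The span of the nonfrozen coverings is invariant under $K_0$ and each $A_x$. By (X1), the gap on this subspace is uniform for all couplings from $0$ to $\lambda$. When the coupling times $L^2$ is small, this follows from the gap of $H_4$ and a norm bound on $A$. We may therefore use Eq. (C1) along this path, with the flow defined on the whole extended space.

By Duhamel's formula and the locality estimates, the integrand differs from its value at zero coupling by $O(\lambda)$ in 8-norm. Lemma 2 then gives
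$$T_0^\dagger K_0T_0-E\gtrsim M+H_4+\lambda\sum_xY_x-C\lambda^2H_{\rm ref},\qquad Y_x=\bar A-\mathcal F_0(A_x),\tag{C2}$$
and the left side annihilates $\Pi$ up to $O(L^{-\infty})$.

Fix a large $R$, and set $B=B(x,R^3)$ and $Q=1-\Pi_B$. Let $\mathcal S$ be the space of states that are staggered throughout $B$, and let $Q'\le Q$ project onto $Q\mathcal S$. We need two facts.

*First,* for a sufficiently large box $B'\supset B$ depending only on $R$,
$$Q-Q'\le C_R\,(M+H_4)_{B'} .\tag{C3}$$
The operator on the right has a gap that depends only on $R$. It therefore suffices to show that its kernel lies in $\operatorname{ran}\Pi_B+\mathcal S$.

By (X3), a vector in this kernel has equal amplitudes across every move in $B$ that neither starts nor ends at a staggered filling. For a fixed exterior, the moves connect all fillings of $B$. Any passage through a staggered filling can be avoided: flip a distant butterfly, make the two moves, and flip the butterfly back. The amplitude is thus constant on the nonstaggered fillings, which proves Eq. (C3).

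*Second,* $\|(Z_{x,R}-\bar A)Q'\|\to0$ as $R\to\infty$. To see this, take a unit vector $\chi\in\mathcal S$. Both $A_x$ and the terms of $H_4$ in $B$ annihilate $\chi$, so the Lieb–Robinson bound gives $\mathcal F_0(A_x)\chi\to0$. Also $\Pi_B\chi\to0$, since flipping disjoint butterflies produces exponentially many fillings of $B$. Both limits are uniform in $\chi$, and together they give the claim.

For large $R$, these facts imply
$$Z_{x,R}\ge\tfrac12\bar AQ-C_R(M+H_4)_{B'} .$$
Each term of $H_{\rm ref}$ at $x$ is at most a fixed multiple of $Q$. Summing over $x$ and including the tail from Lemma 2 gives
$$\sum_xY_x\gtrsim(c-C/R)H_{\rm ref}-C_R(M+H_4),$$
with $c$ and $C$ independent of $R$. Choose $R$ large and then $\lambda$ small. Equation (C2) shows that $K_0$ is $c\lambda$-dominant. From now on $\lambda$ is fixed.

### 4. Removing the coupling to monomers

For a remainder term $R$ acting on $\Gamma$, let $p_\nu$ project onto the states with $\nu$ monomers in $\Gamma$. Define
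$$S=\sum_{\nu\ge1}\frac2\nu\,(p_\nu Rp_\Gamma-p_\Gamma Rp_\nu).$$
This satisfies $[S,M/2]=-(q_\Gamma Rp_\Gamma+p_\Gamma Rq_\Gamma)$.

Suppose all the off-diagonal blocks $q_\Gamma Rp_\Gamma$ are $O(\gamma^j)$. By Eq. (7), this holds initially with $j=2$. Apply the gates $e^S$ in a bounded number of layers. The off-diagonal blocks cancel. Every term other than $M/2$ is $O(\gamma)$, so the new terms are $O(\gamma^{j+1})$ and act on bounded sets.

Iterating up to any fixed $j$, and multiplying by $N/t$, we bring $H-E_0$ to the form
$$K_0+Y_1+\Big[\Big(\frac N{2t}-1\Big)M+Y_2\Big]+Y_3 .$$
All terms have finite range.

- $Y_1$ collects the blocks $p_\Gamma Rp_\Gamma$. Its terms are $O(\gamma)$ and commute with $M$.
- $Y_2$ collects the blocks $q_\Gamma Rq_\Gamma$. Its terms are $O(N\gamma)$.
- $Y_3$ collects the remaining off-diagonal blocks. Its terms are $O(N\gamma^j)$.

Fix $j$ so that $N^{1+b}\gamma^j\to0$, and then take $N$ large. We add the three pieces in turn.

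Lemma 3 with $\Lambda=O(1)$ shows that $K_0+Y_1$ is dominant. Its frame has bounds independent of $N$ and commutes with $M$.

The bracket is nonnegative, because $\pm Y_2\le CN\gamma M$, and it annihilates every state with $M=0$. Adding it preserves dominance in the same frame.

Lemma 3 with $\Lambda=O(N)$ now allows us to add $Y_3$. Dominance thus survives with a constant independent of $N$. This proves statements 1 and 3 of Theorem 3 for the extended Hamiltonian.

### 5. Returning to the physical spins

Conjugating a local operator by the circuits and flows leaves it quasi-local. By (X2), it therefore acts as a constant on the four lowest states, up to $O(L^{-\infty})$.

Apply this to the projector onto the physical spin states of one site. This projector commutes with $H$, so on the four states it is either identically zero or identically one. By Sec. III, at least one ground state is physical. Hence all four are physical, and the gap in the physical block is at least that of the extended model.

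Finally, the total $f^z$ is a sum of $L^2$ local operators, so it is constant on the four states up to $O(L^{-\infty})$. Their span is SU(2) invariant, which forces this constant to vanish. The states are therefore singlets, and Theorem 3 is proved. ∎
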